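# All-Pairs Max-Flow in Balanced Digraphs: A Sharp Threshold for the Gomory–Hu Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomory and Hu showed in 1961 that all maximum-flow values of an undirected graph with $n$ nodes and $m$ edges can be found at the cost of $n$ max-flow computations. For directed graphs, the cost is believed to be about $n^2$ of them, at least when the graph is sparse. We determine how much symmetry the Gomory–Hu bound needs.

A digraph is *$\beta$-balanced* if the two directions of every cut differ in capacity by a factor of at most $\beta$. For every $\beta=o(\log n)$ and polynomially bounded capacities, we solve All-Pairs Max-Flow *exactly* in randomized time $nm^{1+o(1)}$. This is essentially optimal for sparse graphs. Such a bound was previously known only for $\beta=1$, and no cut-equivalent tree exists beyond that case.

The range of $\beta$ is tight. All-Pairs Max-Flow in arbitrary digraphs reduces, with linear blow-up, to $O(\log n)$-balanced digraphs. There the sparse case needs $n^{3-o(1)}$ time, unless exhaustive search can be beaten for counting the solutions of linear-depth circuits. We also show that the single-source problem is as hard for $\beta=1+\varepsilon$ as it is in general digraphs. Under the same hypothesis, the recent almost-linear algorithms for undirected graphs therefore extend to no fixed $\beta>1$.

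## 1 Introduction

The Max-Flow problem asks for the largest value $\lambda(s,t)$ of a flow from $s$ to $t$ in a graph with $n$ nodes and $m$ arcs. Throughout, capacities are positive integers bounded by a polynomial in $n$, and logarithms are binary. The problem can be solved in time $m^{1+o(1)}$ [CKL+22, BCK+23]. Its all-pairs version, All-Pairs Max-Flow, can thus be solved in time $n^2m^{1+o(1)}$ by treating each pair separately.

Undirected graphs admit much faster algorithms. Gomory and Hu [GH61] used $n-1$ flows to build a *cut-equivalent tree*, in which the lightest edge on the path between two nodes gives both the value and the bipartition of a minimum cut between them. Abboud, Krauthgamer and Trabelsi [AKT20] went below $nm$ time for sparse graphs with unit capacities. The ensuing line of work reached $m^{1+o(1)}$ time for general capacities [AKL+22, ALPS23, AKL+25, PY26].

The directed problem has seen no comparable progress. Faster algorithms exist for special inputs, such as sparse unit-capacity graphs [CLL13] and planar graphs [LNSW12]. For general capacities, the pair-by-pair method remains the best published algorithm (see [Tra26]). Fine-grained reductions suggest that it is optimal for sparse digraphs [KT18], and even for sparse undirected graphs with node capacities [AKT20]. This contrast raises the following question.

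> *How far from symmetric can a network be before All-Pairs Max-Flow costs substantially more than $n$ max-flows?*

The standard measure of asymmetry is due to Ene, Miller, Pachocki and Sidford [EMPS16]. Write $c(X)$ for the total capacity of the arcs leaving $X\subseteq V$. A digraph is **$\beta$-balanced** if
$$c(V\setminus X)\le \beta\, c(X)\qquad\text{for all } X\subseteq V.$$
Examples are networks in which the two directions of each link differ by a factor of at most $\beta$. The $1$-balanced digraphs are the Eulerian ones. Their cut function is that of an undirected graph, so the Gomory–Hu theorem applies to them. For $\beta>1$, balance has been used for approximate flows [EMPS16] and for sparsification [CCPS21]. We know of no earlier use of it for exact All-Pairs Max-Flow.

### 1.1 The Challenge of Asymmetric Cuts

Even a tiny asymmetry destroys the tree structure. Take a cycle on $1,\dots,n$. Give the arc $i\to i+1$ capacity $n^3-i$. Give its reverse capacity $n^3-ni$ if $i\le n/2$, and $n^3$ otherwise. This graph is $(1+o(1))$-balanced, yet
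$$\lambda(s,t)=2n^3-(t-1)-n(s-1)\qquad\text{for } 2\le s\le n/2<t.$$
So there are $\Omega(n^2)$ distinct flow values, and an algorithm must find many minimum cuts for the price of one flow.

A second obstacle concerns the minimum cuts that isolate individual terminals. In undirected graphs their terminal sides can be chosen disjoint, so they can be found together [LP20]. In a $(1+\varepsilon)$-balanced digraph they may all reach into one large region and split it in different ways. Theorem 1.4 shows that this makes even a single source hard. We therefore cannot hope to handle every sink, together with all its sources, in almost-linear time.

Our main idea is that *a pair cannot be difficult from both ends*. We show how a sink can process, for the price of few flows, any list of sources that has small *width*. Informally, this means that the list contains no large family of mutually isolated sources. We then build such lists for all sinks, and symmetric lists for all sources, so that every pair is listed by at least one of its endpoints.

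### 1.2 Our Results

Our main result extends the Gomory–Hu bound to all digraphs of sublogarithmic balance.

**Theorem 1.1.** *Let $1\le\beta\le\log n$. There is a randomized algorithm that, given $\beta$ and a $\beta$-balanced digraph, computes $\lambda(s,t)$ for all pairs with high probability in time*
$$nm^{1+o(1)}\cdot\Big(\frac{2\log n}{\beta}\Big)^{O(\beta)}.$$
*In particular, the time is $nm^{1+o(1)}$ whenever $\beta=o(\log n)$.*

For sparse graphs this gives $n^{2+o(1)}$, essentially the size of the output. For dense graphs it gives $n^{3+o(1)}$ in place of $n^{4+o(1)}$. The algorithm uses no fast matrix multiplication. It also applies to undirected graphs with both edge and node capacities, provided each node has at least a $1/\beta$ fraction of the total capacity of its edges (Remark 2.8).

A constant factor above $\log n$, balance no longer helps at all.

**Theorem 1.2.** *All-Pairs Max-Flow in an arbitrary digraph reduces to All-Pairs Max-Flow in one $(3\log n')$-balanced digraph with $n'=O(n)$ nodes and $O(n+m)$ arcs.*

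The hardness of the general problem has usually been derived from the Strong Exponential Time Hypothesis. That hypothesis was recently reported to be false [Ope26, Cla26]. The reported algorithms concern CNF formulas of fixed width, so we give a lower bound from a much richer class of circuits.

**Hypothesis C.** There is no $\delta>0$ for which the satisfying assignments of fan-in-two Boolean circuits with $N$ inputs, polynomial size and depth $O(N)$ can be counted in randomized time $O(2^{(1-\delta)N})$.

**Theorem 1.3.** *Assume Hypothesis C and fix $\delta>0$. In digraphs with $O(n)$ arcs, All-Pairs Max-Flow has no $O(n^{3-\delta})$-time algorithm, and the single-source problem has no $O(n^{2-\delta})$-time algorithm.*

Under Hypothesis C, the exponent of sparse All-Pairs Max-Flow is thus $2$ for every $\beta=o(\log n)$ and $3$ for $\beta=3\log n$. Our last result explains why Theorem 1.1 stops at $nm$.

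**Theorem 1.4.** *For every fixed $\varepsilon>0$, computing $\lambda(s,t)$ for one source $s$ and all $t$ in an arbitrary digraph reduces to the same problem in one $(1+\varepsilon)$-balanced digraph with $O(n)$ nodes and $O(n+m)$ arcs.*

So in sparse $(1+\varepsilon)$-balanced graphs, one row of the answer conditionally costs as much as the whole matrix. In dense ones, a polynomial improvement over Theorem 1.1 would count triangles in truly subcubic time (Remark 4.1). This is known to be possible only through fast matrix multiplication.

**Related techniques.** The algorithm builds on three earlier ideas.

- Trees that cross a target cut few times come from Karger [Kar00] and, for terminal sets, from [AKL+22]. Probst Gutenberg and Yuan [PY26] use divide-and-conquer on the resulting linear orders in undirected graphs.
- Computing nested cuts by contraction goes back to parametric flows [GGT89].
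- Lemma 2.5 is a capacitated relative of Marx's anti-isolation lemma for cuts with few edges (see [PW16, HSW25]). Our cuts may have arbitrarily many edges, and the proof is different.

**Roadmap.** Section 2 proves Theorem 1.1. Section 3 proves Theorems 1.2 and 1.4, and Section 4 proves Theorem 1.3. Section 5 lists open problems.

## 2 Algorithm for Balanced Digraphs

Let $G=(V,E,c)$ be $\beta$-balanced. For disjoint $A,B$, let $c(A,B)$ be the capacity of the arcs from $A$ to $B$. An *$st$-cut* is a set containing $s$ but not $t$.

The function $c(X)$ is submodular: $c(X\cap X')+c(X\cup X')\le c(X)+c(X')$. Hence, among the minimizers of $c(X)$ subject to $A\subseteq X\subseteq V\setminus B$, there is a unique minimal one and a unique maximal one. One Max-Flow call finds both.

Let $\bar G$ be the undirected graph with weights $w(uv)=c(uv)+c(vu)$. Balance gives
$$w(X)=c(X)+c(V\setminus X)\le(1+\beta)\,c(X).\tag{1}$$
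We may assume that $\bar G$ is connected. Then $m\ge n-1$ and every flow value is at least $1$. We use as black boxes the $m^{1+o(1)}$-time algorithms for Max-Flow [BCK+23] and for cut-equivalent trees of undirected graphs [ALPS23, AKL+25].

**Scales.** The algorithm tries $O(\log n)$ powers of two $\tau$. Fix one of them. A pair $(s,t)$ is *relevant* if $\tau\le\lambda(s,t)<2\tau$. Having connectivity at least $\tau$ in $\bar G$ is an equivalence relation, and its *classes* can be read off a cut-equivalent tree of $\bar G$. The two nodes of a relevant pair lie in the same class.

### 2.1 Ordering the Terminals

An *alternation* of a set $X$ in an ordering of a class is a pair of consecutive nodes, exactly one of which is in $X$.

**Lemma 2.1.** *In time $\tilde O(m+n^2)$ one can compute, with high probability, a distribution over orderings of the classes with the following property. For every class and every $X\subseteq V$, the expected number of alternations of $X$ is at most $80\,w(X)/\tau$.*

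*Proof.* Assume some class has at least two nodes. Compute a sparsifier of $\bar G$ with $m'=\tilde O(n)$ edges and weights $y_e$ that preserves all cuts within a factor of $2$ [BK15]. Put $x_e=\min(1,2y_e/\tau)$. Every cut that splits a class has $x$-weight at least $1$. So $x$ is feasible for the cut relaxation of the Steiner forest problem that asks to connect each class.

This relaxation has integrality gap at most $2$ [GW95], and a $3$-approximate forest can be found in near-linear time [CHLP01]. Thus, given lengths $\ell$, we can find in time $\tilde O(n)$ a forest $F$ that connects each class and has $\ell(F)\le 6\Phi$, where $\Phi=\sum_e x_e\ell_e$.

We pack such forests by multiplicative weights, as in [GK07]. Start with $\ell_e=1/x_e$. In each round, find $F$, give it weight $\alpha=\min_{e\in F}x_e$, and multiply $\ell_e$ by $1+\alpha/x_e$ for each $e\in F$. Stop once the total weight $\Lambda$ reaches $\log(2m')$. Since $\alpha\le1$, we have $\Lambda=O(\log n)$.

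A round multiplies $\Phi$ by at most $1+6\alpha$. Let $p_e$ be the total weight of the forests containing $e$. As $1+z\ge2^z$ on $[0,1]$, at the end
$$2^{p_e/x_e}\le x_e\ell_e\le\Phi\le m'\exp(6\Lambda)\le2^{10\Lambda}.$$
Each round doubles the length of some edge, so there are at most $10\Lambda m'=\tilde O(n)$ rounds.

Choose a forest with probability proportional to its weight. It contains $e$ with probability at most $10x_e$, so in expectation at most $40\,w(X)/\tau$ of its edges cross $X$. Order each class by a depth-first traversal of its tree. The traversal uses each edge twice, and it crosses $X$ between the two nodes of every alternation. ∎

Set $k=\lceil640\beta\rceil$. By (1), a minimum cut $X$ of a relevant pair has $w(X)\le4\beta\tau$. By Markov's inequality, it has at most $k$ alternations with probability at least $1/2$.

Until Section 2.5, fix one class $T$ with $|T|\ge2$ and one ordering of it. We call the nodes of $T$ *terminals*.

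### 2.2 Schedules and Sweeps

Place the terminals, in order, on the first $|T|$ leaves of a complete binary tree of depth $h=\lceil\log|T|\rceil$. The *block* $T_\nu$ of a tree node $\nu$ is the set of terminals below it. For $1\le i\le\operatorname{depth}(\nu)$, let $D_i(\nu)$ be the block of the sibling of the depth-$i$ ancestor of $\nu$.

Two distinct nodes of equal depth *split at level $i$* if $i$ is the first depth at which their ancestors differ. If terminals $s,s'$ split at level $i$, then $s'\in D_i(s)$ and $s\in D_i(s')$.

A *schedule* is a word $\sigma\in\{\mathsf L,\mathsf R,\mathsf O,*\}^h$. It guesses which sibling blocks lie inside a cut and which lie outside:

- $A_\sigma(\nu)$ is the union of the blocks $D_i(\nu)$ for which either $\sigma_i=\mathsf L$ and the block is to the left of $\nu$, or $\sigma_i=\mathsf R$ and it is to the right.
- $B_\sigma(\nu)$ is the union of the blocks $D_i(\nu)$ with $\sigma_i=\mathsf O$.

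For a terminal $s\in X$, we say that $\sigma$ *fits* $(s,X)$ if $A_\sigma(s)\subseteq X$ and $B_\sigma(s)\cap X=\emptyset$.

Let $\Sigma$ be the set of schedules with at most $k$ stars and at most $3k$ indices $i$ with $\sigma_i\ne\sigma_{i+1}$. Then $|\Sigma|\le4^h\le4n^2$, and also
$$|\Sigma|\le4\sum_{j\le3k}\binom hj3^j\le\Big(\frac{2\log n}{\beta}\Big)^{O(\beta)}.\tag{2}$$

**Lemma 2.2.** *If $s\in X\cap T$ and $X$ has at most $k$ alternations, then some $\sigma\in\Sigma$ fits $(s,X)$.*

*Proof.* Let $l_i$ and $r_i$ be the first and last terminals in the block of the depth-$(i-1)$ ancestor of $s$. Set $\sigma_i=\mathsf L$ if $l_i\in X$. Otherwise set $\sigma_i=\mathsf R$ if $r_i\in X$, and $\sigma_i=\mathsf O$ if not. As $i$ grows, $l_i$ moves right towards $s$ and $r_i$ moves left towards $s$. So this word changes its letter at most $k$ times.

Now overwrite $\sigma_i$ by $*$ whenever $D_i(s)$ meets both $X$ and its complement. These blocks are disjoint intervals, each containing an alternation. Hence we create at most $k$ stars and at most $2k$ further changes.

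At an unstarred level, $D_i(s)$ lies on one side of $X$. If it is nonempty, it contains $l_i$ when it is to the left of $s$, and $r_i$ when it is to the right. Therefore $\sigma$ fits. ∎

The *$\sigma$-width* of a set of terminals is the size of its largest subset in which every two members split at a level labelled $\mathsf O$. The next lemma shows that a sink can process a set of small width cheaply. We call the procedure a *sweep*.

**Lemma 2.3.** *Let $t\in T$ and $\sigma\in\Sigma$, and let $S\subseteq T\setminus\{t\}$ have $\sigma$-width at most $K$. In time $2^kKm^{1+o(1)}$ one can compute a number $\tilde\lambda(s)\ge\lambda(s,t)$ for every $s\in S$. Equality holds whenever $\sigma$ fits $(s,X)$ for some minimum $st$-cut $X$.*

*Proof.* Let $M(A)$ be the minimal minimizer of $c(X)$ subject to $A\setminus\{t\}\subseteq X\subseteq V\setminus\{t\}$. This map is monotone. Indeed, if $A\subseteq A'$, then $M(A)\cup M(A')$ is feasible for $A'$. Submodularity gives $c(M(A)\cap M(A'))\le c(M(A))$, and minimality gives $M(A)\subseteq M(A')$.

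Call a tree node *live* if its block meets $S$. For a live node $\nu$, define
$$M^-_\nu=M(A_\sigma(\nu)),\qquad M^+_\nu=M(A_\sigma(\nu)\cup T_\nu),\qquad W_\nu=M^+_\nu\setminus M^-_\nu.$$
At a leaf $s\in S$ we output $\tilde\lambda(s)=c(M_s^+)$, the capacity of an $st$-cut. If $\sigma$ fits $(s,X)$ for a minimum $st$-cut $X$, then $X$ is feasible in the definition of $M_s^+$. The output is then $\lambda(s,t)$.

*Computing the sets.* We work top-down. At $\nu$ we keep the graph $G_\nu$ obtained by contracting $M_\nu^-$ to a source and $V\setminus M^+_\nu$ to a sink, deleting loops and merging parallel arcs. Its size is $O(1+\sum_{v\in W_\nu}\deg v)$, where $\deg v$ counts the arcs of $G$ at $v$.

The root needs one Max-Flow call. If $\nu'$ is a child of $\nu$, then
$$A_\sigma(\nu)\subseteq A_\sigma(\nu')\subseteq A_\sigma(\nu')\cup T_{\nu'}\subseteq A_\sigma(\nu)\cup T_\nu.$$
By monotonicity, both sets of $\nu'$ lie between $M_\nu^-$ and $M_\nu^+$. Each is therefore found by one Max-Flow call in $G_\nu$, after merging the newly required terminals of $W_\nu$ into the source. The graph $G_{\nu'}$ is then built from $G_\nu$ in linear time.

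*Bounding the total size.* We claim that, at each depth, a node $v\in V$ belongs to $W_\nu$ for at most $2^kK$ live nodes $\nu$.

Suppose $\nu_1$ and $\nu_2$ split at a level labelled $\mathsf L$, with $\nu_1$ on the left. Then $A_\sigma(\nu_1)\cup T_{\nu_1}\subseteq A_\sigma(\nu_2)$. Hence $M^+_{\nu_1}\subseteq M^-_{\nu_2}$, and $W_{\nu_1}$ is disjoint from $W_{\nu_2}$. The label $\mathsf R$ is symmetric.

So the nodes $\nu$ with $v\in W_\nu$ split only at levels labelled $\mathsf O$ or $*$. Divide them into at most $2^k$ groups according to their left and right turns at the starred levels. Within a group, every two nodes split at an $\mathsf O$-level. Choosing one member of $S$ from each of their blocks shows that the group has at most $K$ nodes. This proves the claim.

Summing over the depths, the Max-Flow instances have total size $O(h\,2^kKm)$. ∎

### 2.3 Envelopes and Anti-Isolation

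It remains to find sets of small width that cover all relevant pairs. Each terminal first computes some sets that do not depend on its partner.

The *envelope* $Z_\sigma(s)$ is the maximal minimizer of $c(Z)$ subject to $s\in Z$ and $Z\cap B_\sigma(s)=\emptyset$. It equals $V$ if $B_\sigma(s)$ is empty.

**Lemma 2.4.** *If $X$ is a minimum $st$-cut and $\sigma$ fits $(s,X)$, then $X\subseteq Z_\sigma(s)$ and $c(Z_\sigma(s))\le c(X)$.*

*Proof.* Write $Z=Z_\sigma(s)$. The set $X$ is feasible in the definition of $Z$, so $c(Z)\le c(X)$. Since $X\cap Z$ is an $st$-cut, $c(X\cap Z)\ge c(X)$. Submodularity gives $c(X\cup Z)\le c(Z)$, and maximality gives $X\subseteq Z$. ∎

Let $\mu:V\to\mathbb R_{\ge0}$ have total mass $\mu(V)\le2\tau$. Call a terminal $s$ *$\mu$-linked* (under $\sigma$) if its envelope $Z=Z_\sigma(s)$ satisfies $c(Z)<2\tau$ and
$$w(Z\setminus U,\,Z\cap U)+\mu(Z\setminus U)\ge\tau/8\qquad\text{for every }U\subseteq V\setminus\{s\}.\tag{3}$$
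In words, $s$ can send $\tau/8$ units inside $\bar G[Z]$ when each node $v$ absorbs at most $\mu(v)$.

**Lemma 2.5 (Anti-isolation).** *For all $\sigma$ and $\mu$, the $\mu$-linked terminals have $\sigma$-width at most $K:=e^{16(\beta+2)}$.*

*Proof.* Let $s_1,\dots,s_q$ be $\mu$-linked terminals that pairwise split at $\mathsf O$-levels, and let $Z_1,\dots,Z_q$ be their envelopes. Let $d(v)$ be the number of these envelopes that contain $v$. For $i\ne i'$ we have $s_i\in B_\sigma(s_{i'})$, so $d(s_i)=1$.

For $1\le j\le q$, the set $U_j=\{v:d(v)>j\}$ therefore contains no $s_i$. Apply (3) with $U=U_j$ and sum over $i$. A node outside $U_j$ lies in at most $j$ envelopes. So its $\mu$-mass, and each of its edges into $U_j$, is counted at most $j$ times. This gives
$$\frac{q\tau}{8}\le j\,\big(w(U_j)+2\tau\big).\tag{4}$$

An edge $uv$ crosses at most $|d(u)-d(v)|$ of the sets $U_j$, and it crosses at least that many of the envelopes. Together with (1), this yields
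$$\sum_{j=1}^qw(U_j)\le\sum_{i=1}^qw(Z_i)\le2(1+\beta)\tau q.$$
Divide (4) by $j$ and sum over $j$. We obtain $\frac{q\tau}{8}\ln q\le2(\beta+2)\tau q$, as required. ∎

### 2.4 Listing the Relevant Pairs

The reverse of $G$ is also $\beta$-balanced and has the same $\bar G$. We use the same classes, orderings and schedules for it. Write $Y_\rho(t)$ for the envelope of $t$ under the schedule $\rho$ in the reverse graph.

For $P\subseteq V$, let $\kappa_P(s,t)$ be the undirected max-flow value between $s$ and $t$ in $\bar G[P]$. It is $0$ if either node is outside $P$. We compute a cut-equivalent tree of $\bar G[P]$ for every envelope $P$.

Each sink $t$ builds two kinds of lists. Below, $s$ ranges over $T\setminus\{t\}$ and $Z=Z_\sigma(s)$.

**First kind.** For $\sigma\in\Sigma$, the list $S_1(t,\sigma)$ consists of those $s$ with $c(Z)<2\tau$ and $\kappa_Z(s,t)\ge\tau/4$.

**Second kind.** Let $\sigma,\rho\in\Sigma$ and $Y=Y_\rho(t)$. The list $S_2(t,\sigma,\rho)$ is empty unless $c(V\setminus Y)<2\tau$. Its *candidates* are those $s$ with $c(Z)<2\tau$ and $\kappa_Y(s,t)<\tau/4$.

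For a candidate $s\notin Y$, put $Q=Y$. For a candidate $s\in Y$, let $Q$ be the side of $t$ in the minimum cut of $\bar G[Y]$ between $s$ and $t$ given by the cut-equivalent tree. In both cases
$$t\in Q\subseteq Y,\qquad s\notin Q,\qquad w(Y\setminus Q,Q)<\tau/4.\tag{5}$$
The *score* of $s$ is $c(Z,Q\setminus Z)$. We estimate it within $\pm\tau/16$, as explained in Section 2.5, and list $s$ if the estimate is at least $7\tau/16$. Thus every candidate of score at least $\tau/2$ is listed, and every listed candidate has score at least $3\tau/8$.

**Lemma 2.6.** *Every list $S_1(t,\sigma)$ and $S_2(t,\sigma,\rho)$ has $\sigma$-width at most $K$.*

*Proof.* By Lemma 2.5, it suffices to give, for each list, one $\mu$ to which all its members are linked.

For $S_1(t,\sigma)$, let $\mu$ put mass $2\tau$ on $t$. Let $s$ be listed, so that $t\in Z$. If $t\notin U$, the second term of (3) equals $2\tau$. If $t\in U$, the first term is at least $\kappa_Z(s,t)\ge\tau/4$.

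For $S_2(t,\sigma,\rho)$, let $\mu(a)=c(\{a\},Y)$ for $a\notin Y$, and let $\mu$ vanish on $Y$. Its total mass is $c(V\setminus Y)<2\tau$.

Let $s$ be listed. Its score is positive, so $B_\sigma(s)\neq\emptyset$. Decompose a maximum flow from $s$ to $B_\sigma(s)$ into paths. Since $Z$ is a minimum cut, these paths saturate the arcs leaving $Z$, and each path leaves $Z$ exactly once. Truncate each path just after it leaves $Z$, and keep those that now end in $Q$. Their total value is the score, so it is at least $3\tau/8$.

Each kept path starts outside $Q$, and so it enters $Q$ along an arc whose tail is in $Z$. By (5), less than $\tau/4$ of this flow enters $Q$ from $Y\setminus Q$. Hence paths of total value at least $\tau/8$ use an arc $(a,b)$ with $a\in Z\setminus Y$ and $b\in Y$. Fix one such arc on each of these paths.

Now let $s\notin U$. The paths with $a\notin U$ have total value at most $\mu(Z\setminus U)$. Every path with $a\in U$ crosses from $Z\setminus U$ to $Z\cap U$. This proves (3). ∎

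**Lemma 2.7.** *Let $(s,t)$ be relevant and let $X$ be a minimum $st$-cut. Suppose that $\sigma\in\Sigma$ fits $(s,X)$ and $\rho\in\Sigma$ fits $(t,V\setminus X)$. Then at least one of the following holds:*

1. *$s\in S_1(t,\sigma)$;*
2. *$t\in S_1(s,\rho)$, where this list is built in the reverse graph;*
3. *$s\in S_2(t,\sigma,\rho)$.*

*Proof.* Write $Z=Z_\sigma(s)$ and $Y=Y_\rho(t)$. Lemma 2.4, applied in $G$ and in its reverse, gives
$$X\subseteq Z,\qquad V\setminus X\subseteq Y,\qquad c(Z)<2\tau,\qquad c(V\setminus Y)<2\tau.$$
If $\kappa_Z(s,t)\ge\tau/4$, the first case holds. If $\kappa_Y(s,t)\ge\tau/4$, the second holds. Assume that both values are smaller. Then $s$ is a candidate for $S_2(t,\sigma,\rho)$, with a set $Q$ as in (5).

Decompose a maximum $st$-flow into paths. Their total value is at least $\tau$, and none of them returns to $X$ after leaving it. Discard the paths that lie entirely in $Z$; they carry at most $\kappa_Z(s,t)<\tau/4$. Also discard the paths that use an arc from $Y\setminus Q$ to $Q$; by (5) they carry less than $\tau/4$. More than $\tau/2$ remains.

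Consider a remaining path, and let $b$ be the head of its first arc leaving $Z$. Since $b\notin X$, the part of the path from $b$ to $t$ lies in $V\setminus X\subseteq Y$. This part ends in $Q$ and never enters $Q$ from $Y\setminus Q$, so $b\in Q$. Thus every remaining path uses an arc from $Z$ to $Q\setminus Z$. The score of $s$ exceeds $\tau/2$, and $s$ is listed. ∎

### 2.5 Proof of Theorem 1.1

**The algorithm.** For each scale $\tau$, draw $O(\log n)$ independent samples from Lemma 2.1. For each sample and each class with at least two nodes, perform these steps both in $G$ and in its reverse.

1. For every terminal and every schedule in $\Sigma$, compute the envelope and a cut-equivalent tree of the subgraph of $\bar G$ that it induces.
2. Build all lists $S_1(t,\sigma)$ and $S_2(t,\sigma,\rho)$.
3. Sweep each list with its sink $t$ and its schedule $\sigma$ (Lemma 2.3).

For each pair, output the smallest value found. A value found for $(t,s)$ in the reverse graph counts as a value for $(s,t)$.

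To estimate the scores, sample $O(\log n)$ arcs leaving each envelope $Z\ne V$, independently and in proportion to their capacities. The estimate is $c(Z)$ times the fraction of sampled heads that lie in $Q$. If $Z=V$, the score is $0$.

There are polynomially many scores, and the sets $Q$ do not depend on the sampled arcs. Since $c(Z)<2\tau$ for every candidate, Hoeffding's inequality shows that all estimates are within $\tau/16$ with high probability.

**Correctness.** Every value found for $(s,t)$ is the capacity of an $st$-cut. Each pair is relevant at one scale; fix a minimum cut $X$ for it. With high probability, simultaneously for all pairs, $X$ has at most $k$ alternations in one of the orderings sampled at that scale. The set $V\setminus X$ has the same alternations.

Lemma 2.2 then supplies schedules $\sigma$ and $\rho$ as required by Lemma 2.7. In each of the three cases of that lemma, the pair is swept with a schedule that fits a minimum cut. By Lemma 2.3, this sweep returns $\lambda(s,t)$.

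**Running time.** The orderings take $\tilde O(m+n^2)$ time in total. Fix a scale and a sample, and recall that the classes are disjoint.

- Step 1 takes $n|\Sigma|m^{1+o(1)}$ time.
- Step 2 takes $\tilde O(n^2|\Sigma|^2)$ time. Root the cut-equivalent tree of each envelope at its terminal. One traversal finds the lightest edge on every root path, together with the depth-first intervals. After that, each value $\kappa$ and each membership test in a set $Q$ costs $O(1)$.
- Step 3 performs $O(n|\Sigma|^2)$ sweeps. By Lemmas 2.3 and 2.6, each takes $2^kKm^{1+o(1)}$ time.

Since $2^kK=2^{O(\beta)}$, the stated bound follows from (2).

Finally, write $\beta=\gamma\log n$. The overhead $(2\log n/\beta)^{O(\beta)}$ equals $n^{O(\gamma\log(2/\gamma))}$, which is $n^{o(1)}$ when $\gamma\to0$. ∎

**Remark 2.8 (Node capacities).** Consider an undirected graph with edge and node capacities. Let $\Delta(v)$ be the total capacity of the edges at $v$, and suppose that each $v$ has capacity at least $\Delta(v)/\beta$. We may cap its capacity at $\Delta(v)$.

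Split each $v$ into an arc $v_{\rm in}\to v_{\rm out}$ of that capacity. Replace each edge $uv$ by arcs $u_{\rm out}\to v_{\rm in}$ and $v_{\rm out}\to u_{\rm in}$ with the edge's capacity. Raising each node arc to $\Delta(v)$ would make this digraph Eulerian and would increase every cut by a factor of at most $\beta$. So the digraph is $\beta$-balanced, and Theorem 1.1 computes all values $\lambda(s_{\rm out},t_{\rm in})$.

## 3 Reductions from General to Balanced Digraphs

In this section $G$ is an arbitrary digraph. An *edge* means two opposite arcs of equal capacity. Both reductions start from the classical way of writing a directed cut as an undirected cut with two extra terminals (see [PR75, Mad11]).

Let $b(v)$ be the out-capacity of $v$ minus its in-capacity, so that $2c(X)=w(X)+b(X)$. Form an undirected graph $H$ from $\bar G$ by adding two nodes $r^+$ and $r^-$. Add an edge $vr^-$ of capacity $b(v)$ if $b(v)>0$, and an edge $r^+v$ of capacity $-b(v)$ if $b(v)<0$. For every $X\subseteq V$, the cut $X\cup\{r^+\}$ of $H$ has capacity
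$$2c(X)+b_0,\qquad\text{where } b_0=\sum_v\max(0,-b(v)).\tag{6}$$
Let $C$ be one more than the total capacity of $H$. The task is to make a *single* source and sink force $r^+,s$ to one side and $r^-,t$ to the other, using only nearly symmetric links.

### 3.1 All Pairs

*Proof of Theorem 1.2.* Add isolated nodes so that $n=2^h$ with $h\ge1$, and set $\beta=2h+5$.

For each $v\in V$, add to $H$ two nodes $a_v,z_v$ and *selector* edges $a_vv$ and $vz_v$ of capacity $C$. Let $D$ be one more than the total capacity so far. Then add:

- a complete binary tree with root $r^+$ and leaves $a_v$, whose upward arcs have capacity $\beta D$ and whose downward arcs have capacity $D$;
- a complete binary tree with root $r^-$ and leaves $z_v$, whose downward arcs have capacity $\beta D$ and whose upward arcs have capacity $D$;
- *anchor* edges $a_vr^-$ and $r^+z_v$ of capacity $2D$, for all $v$.

Opposite arcs differ by a factor of at most $\beta$, so the resulting graph $G'$ is $\beta$-balanced. It has $n'=5n-2\ge4n$ nodes, hence $\beta\le2\log n'+1\le3\log n'$. We claim that for $s\ne t$,
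$$\lambda_{G'}(a_s,z_t)=(2h+4)D+(n-2)C+b_0+2\lambda_G(s,t).\tag{7}$$

*Upper bound.* Take a minimum $st$-cut of $G$. Add to it the root path of $a_s$, and all of the second tree except the root path of $z_t$. This cut pays $hD$ in each tree and $4D$ for two anchors. It pays $C$ for the selectors of each $v\notin\{s,t\}$, and it pays (6) in $H$. The total is the right side of (7), which is less than $(2h+5)D$.

*Lower bound.* Let $P$ be a minimum $a_sz_t$-cut. By the upper bound, it cuts no arc of capacity $\beta D$. So the root path of $a_s$ lies in $P$, and the root path of $z_t$ lies outside $P$. The anchors of $a_s$ and $z_t$ cost $4D$.

Call any other leaf *misplaced* if it is an $a_v$ inside $P$ or a $z_v$ outside $P$. There are $2h$ subtrees hanging off the two root paths. A subtree with a misplaced leaf pays $2D$ for that leaf's anchor. A subtree without one pays at least $D$, since its leaves are separated from the root path. These payments are disjoint. A misplaced leaf would therefore raise the cost to at least $(2h+5)D$, so there is none.

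It follows that the selectors of each $v\notin\{s,t\}$ cost exactly $C$. The selectors of $s$ cost $2C$ if $s\notin P$, and those of $t$ cost $2C$ if $t\in P$. Every cut of $H$ costs less than $C$, so either event would contradict the upper bound. Hence $P\cap V$ is an $st$-cut of $G$, and (6) gives (7). ∎

### 3.2 Single Source

With a fixed source, only one tree is needed. Its capacities can then grow geometrically with the depth, which allows the asymmetry to be arbitrarily small.

*Proof of Theorem 1.4.* Pad $V$ so that $|V\setminus\{s\}|=2^h$ with $h\geq1$, and identify $r^+$ with $s$ in $H$. For each $v\ne s$, add a node $z_v$ and selector edges $r^-v$ and $vz_v$ of capacity $C$. Let $D_0$ be one more than the total capacity so far. Put $g=\lceil1/\varepsilon\rceil$ and $D_j=(g+2)^jD_0$.

Add a complete binary tree with root $r^-$ and leaves $z_v$. A link between depths $j-1$ and $j$ has downward capacity $(g+1)D_j$ and upward capacity $gD_j$. Finally, add edges $sz_v$ whose common capacity $C'$ is one more than the total capacity of everything else. The resulting graph $G'$ is $(1+\varepsilon)$-balanced, and its capacities are polynomial for fixed $\varepsilon$.

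Let $P$ be a minimum $sz_t$-cut. By the choice of $C'$, all leaves other than $z_t$ are in $P$. We determine the internal tree nodes bottom-up. Let $u$ have depth $j$.

- Suppose $u$ is off the root path of $z_t$. Then both its children are in $P$. Moving $u$ into $P$ would save $2gD_{j+1}$ and cost at most $gD_j$. So $u\in P$.
- Suppose $u$ is on that path. Then exactly one child is in $P$. Moving $u$ out of $P$ would save $(g+1)D_{j+1}-gD_{j+1}=D_{j+1}$ on the links to its children. It would cost at most $(g+1)D_j<D_{j+1}$ elsewhere, also when $u$ is the root. So $u\notin P$.

In particular, $r^-\notin P$. The selectors of each $v\notin\{s,t\}$ cost exactly $C$, and those of $t$ force $t\notin P$, as before. The remaining nodes are placed so as to minimize (6). Hence
$$\lambda_{G'}(s,z_t)=C'+g\sum_{j=1}^hD_j+(2^h-1)C+b_0+2\lambda_G(s,t).\qquad∎$$

## 4 Conditional Lower Bound for All-Pairs Max-Flow

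We split the variables into three parts, as in [AVY15, KT18]. We evaluate gates with geometrically decreasing capacities, as in the P-completeness proof of Goldschlager, Shaw and Staples [GSS82].

*Proof of Theorem 1.3.* Take a circuit with $N$ inputs and depth $d=O(N)$. By De Morgan's laws we may assume that it consists of $g=\operatorname{poly}(N)$ AND and OR gates over the input literals. Split the inputs into three groups $x,y,z$ of $N/3$ variables each, and set $R=2^N+1$.

**The construction.** Create nodes $r^+$ and $r^-$, and one node for each literal of $x$ and of $y$. For each assignment to $z$, create a copy of all gates. In this copy, true $z$-literals are replaced by $r^+$ and false ones by $r^-$.

In reverse topological order, give each gate $v$ the weight $\gamma_v=R+2\sum_{v'}\gamma_{v'}$. The sum runs over the gates $v'$ that read $v$, with multiplicity. At most $2^j$ paths of length $j$ end at any given gate, so $\gamma_v\le Rg\,4^{d+1}$. Add the following arcs:

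- from each gate $v$ to each of its two inputs, of capacity $2\gamma_v$;
- from $r^+$ to each gate $v$, of capacity $\gamma_v$ for an AND gate and $3\gamma_v$ for an OR gate;
- from $r^+$ to the output gate of each copy, of capacity $1$.

Let $C$ be the least multiple of $R$ that exceeds the total capacity so far. Add arcs of capacity $C$ from each $x$-literal to $r^-$, and from $r^+$ to each $y$-literal.

For each assignment $x$, add a source $s_x$ with arcs to $r^+$ and to the literals that $x$ makes true. For each assignment $y$, add a sink $t_y$ with arcs from $r^-$ and from the literals that $y$ makes false. The capacity of each of these last arcs is one more than the total of all earlier ones.

**Correctness.** Consider a minimum $s_xt_y$-cut $P$. The other sources have no incoming arcs, so we may put them outside $P$. The other sinks have no outgoing arcs, so we may put them inside.

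The arcs at $s_x$ and $t_y$ force $r^+$ and the true $x$-literals into $P$. They force $r^-$ and the false $y$-literals out of $P$. The arcs of capacity $C$ decide the remaining literals. Thus a literal is in $P$ exactly when it is true.

The same holds for the gates. Otherwise, take a topologically first gate $v$ on the wrong side, and consider its three arcs of the first two types. If $v\in P$, they cost $2\gamma_v$ per false input. If $v\notin P$, they cost $\gamma_v$ for AND and $3\gamma_v$ for OR. Moving $v$ to the correct side therefore saves at least $\gamma_v$ on these arcs. Its other arcs have total capacity at most $1+2\sum_{v'}\gamma_{v'}<\gamma_v$, which contradicts minimality.

All cut arcs other than the unit arcs have capacities divisible by $R$. Hence $\lambda(s_x,t_y)\bmod R$ is the number of assignments $z$ for which the circuit rejects $(x,y,z)$. Summing over all $x$ and $y$ yields the number of satisfying assignments.

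**Size.** The graph has $2^{N/3}\operatorname{poly}(N)$ nodes and arcs. Adding isolated nodes makes $m=O(n)$. Its capacities are $2^{O(N)}=\operatorname{poly}(n)$. For $0<\delta\le1$, an $O(n^{3-\delta})$-time algorithm would count the solutions in time $2^{(1-\delta/3)N}\operatorname{poly}(N)$, contradicting Hypothesis C.

For the single-source bound, take $x$ empty and give $y$ and $z$ each $N/2$ variables. ∎

**Remark 4.1 (Dense graphs).** Consider a tripartite graph on $n$ nodes with parts $I_1,I_2,I_3$. Direct the edges between $I_1$ and $I_2$ towards $I_2$, with capacity $1$, and drop the other edges. Add a source with an arc of capacity $n^2$ to each node of $I_1\cup I_2$. For each $t\in I_3$, add arcs of capacity $n^4$ into $t$ from its non-neighbours in $I_1$ and from its neighbours in $I_2$.

A minimum cut from the source to $t$ excludes exactly these nodes of $I_1\cup I_2$. Its value modulo $n^2$ is the number of triangles through $t$. By Theorem 1.4, an $O(n^{3-\delta})$-time algorithm for $(1+\varepsilon)$-balanced graphs would therefore count triangles in truly subcubic time.

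## 5 Open Problems

Our algorithm gives no speed-up for unrestricted digraphs, and the hardness half of the threshold is conditional. Several questions remain.

- For $\beta=\gamma\log n$, Theorem 1.1 bounds the exponent of the sparse problem by $2+O(\gamma\log(2/\gamma))$. What is the true exponent as a function of $\gamma$? Is an overhead of $2^{O(\beta)}$ enough?
- Can dense $O(1)$-balanced instances be solved in truly subcubic time with fast matrix multiplication?
- In an arbitrary digraph, can one compute in time $nm^{1+o(1)}$ the values of all pairs that have *some* minimum cut $X$ with $c(V\setminus X)=O(c(X))$? Our proof also needs the envelopes to be balanced.
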